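\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\dhat}{\hat\delta}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of Mansfield imprimitivity]
{A Short Proof of Mansfield Imprimitivity for Non-Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


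\begin{abstract}
Let $(A,G,\delta)$ be a nondegenerate full coaction and $N$ a closed
normal subgroup of $G$. Kaliszewski and Quigg showed that Mansfield's
module is an imprimitivity bimodule between $A\times G\times_r N$ and the
image of $A\times G/N$ in $M(A\times G)$. We give a short proof. The
module is realized as a space of Hilbert space operators, and both of its
coefficient algebras are read off from one commutation relation. No
duality theorem, no other imprimitivity theorem, and none of Mansfield's
estimates are used. We also recover the version for twisted coactions,
and the permanence properties of the condition that $A\times G/N$ embed
in $M(A\times G)$.
\end{abstract}

\maketitle

\section{Introduction}

For a nondegenerate reduced coaction of $G$ on $A$ and an amenable closed
normal subgroup $N$, Mansfield \cite[Theorem~27]{Man} completed a dense
subalgebra $\cD$ of $A\times G$ to an $A\times G\times N$ --
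$A\times G/N$ imprimitivity bimodule. Kaliszewski and Quigg
\cite[Theorem~3.3]{KQ} removed amenability by passing to full coactions:
the completion $Y^G_{G/N}$ of $\cD$ always links $A\times G\times_r N$
with the image of the canonical map
$\theta\colon A\times G/N\to M(A\times G)$. Their proof carries over
Mansfield's computations, which are long and delicate.

Several other proofs are now known. The briefest is that of Ng \cite{Ng},
who obtains the Morita equivalence in Mansfield's setting by combining
Green's imprimitivity theorem with Katayama duality. Echterhoff,
Kaliszewski and Raeburn \cite[Theorem~5.1]{EKR} use Katayama duality to
reduce to dual coactions, and allow any closed subgroup. Both arguments
compose several equivalences, and neither identifies the result with
Mansfield's bimodule. An Huef and Raeburn \cite{HR} do obtain that
bimodule, from Rieffel's theory of proper actions \cite{Rie} together with
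Mansfield's results on $\cD$. Vaes \cite{Vae} deduces a quantum group
version from an induction theory built on von Neumann algebra
correspondences. Buss and Echterhoff \cite{BE} use weakly proper actions
and iterated fixed-point algebras.

The proof given here requires none of these theories. For $f\in C_c(G)$
consider the operator
\[
t_f\colon L^2(G)\to L^2(G\times N),\qquad (t_f\xi)(s,n)=f(sn)\xi(s).
\]
The products $t_f^*t_g$ densely span $C_0(G/N)$, and the products
$t_ft_g^*$ densely span $C_0(G)\times_rN$; this is the familiar case
$A=\mathbb C$ (cf.~\cite{Gre}). We show that, up to closed linear span,
$A$ can be moved from one side of these operators to the other
(Lemma~\ref{commute}). The span of the products is then an imprimitivity
bimodule by a three-line calculation, and it is visibly the completion of
$\cD$ (Theorem~\ref{main}). Beyond the definitions, the only fact about
coactions that this uses is the faithfulness of the regular
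representation.

The ingredients have precedents. The $t_f$ are instances of the bra-ket
operators of Meyer \cite{Mey}. Lemma~\ref{commute} is a group case of the
commutation relation underlying twisted tensor products, for which see
Meyer, Roy and Woronowicz \cite{MRW}, who also prove that such products
respect Morita equivalence, and Vaes \cite[Section~8]{Vae}, who uses them
to define crossed products by homogeneous spaces. We prove the lemma from
scratch. Our contribution is the observation that, applied to the $t_f$,
it gives the whole of Mansfield's theorem, bimodule included.

Section~3 contains this proof, preceded by the criterion of \cite{KQ} for
$\theta$ to be faithful. In Section~4 we deduce the imprimitivity theorem
for twisted coactions \cite[Theorem~4.4]{KQ}, which extends a result of
Phillips and Raeburn \cite{PR}. In Section~5 we check that faithfulness of
$\theta$ survives the standard constructions on coactions. The proof of
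the main theorem does not depend on these last two sections.

\section{Preliminaries}

Groups are locally compact and carry left Haar measure, and tensor
products of $C^*$-algebras are minimal. We write $[\,\cdot\,]$ for closed
linear span, $\lambda$ and $\rho$ for the left and right regular
representations, and $M_f$ for multiplication by $f$. Nondegenerate
homomorphisms are extended to multiplier algebras without comment.

\subsection*{Coactions}

Our conventions agree with \cite{KQ}. A \emph{coaction} $(A,G,\delta)$ is
an injective nondegenerate homomorphism
$\delta\colon A\to M(A\otimes C^*(G))$ with
$\delta(A)(1\otimes C^*(G))\subset A\otimes C^*(G)$ and
$(\delta\otimes\iota)\circ\delta=(\iota\otimes\delta_G)\circ\delta$, where
$\delta_G(s)=s\otimes s$. The Fourier algebra $A(G)$ consists of the
functions $s\mapsto\langle\lambda_s\xi,\eta\rangle$. For $u\in A(G)$ put
$\delta_u=(\iota\otimes u)\circ\delta$. The coaction is
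\emph{nondegenerate} if $[\delta_u(a):u\in A(G),\,a\in A]=A$.

Let $w_G\in M(C_0(G)\otimes C^*(G))$ be the function $s\mapsto s$. A pair
$(\sigma,\mu)$ of nondegenerate representations of $A$ and $C_0(G)$ is
\emph{covariant} if
\[
(\sigma\otimes\iota)(\delta(a))
=\Ad(\mu\otimes\iota)(w_G)(\sigma(a)\otimes1)\qquad(a\in A).
\]
The crossed product $B=A\times G$ is generated by a universal covariant
pair $(j_A,j_G)$, and $\sigma\times\mu$ denotes the representation of $B$
determined by $(\sigma,\mu)$. Since $B$ is self-adjoint,
\begin{equation}\label{crossed}
B=[j_A(A)j_G(C_0(G))]=[j_G(C_0(G))j_A(A)].
\end{equation}

Fix a faithful nondegenerate representation of $A$ on $\cH$. For a unitary
representation $U$ of $G$ on $\cH_U$, let
\[
\pi_U=(\iota\otimes U)\circ\delta,
\]
a representation of $A$ on $\cH\otimes\cH_U$. The pair
$(\pi_\lambda,1\otimes M)$ is covariant, and the resulting \emph{regular
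representation} of $B$ on $\cV=\cH\otimes L^2(G)$ is faithful
\cite{Rae,Qui}. We therefore take $j_A=\pi_\lambda$ and
$j_G(f)=1\otimes M_f$. The dual action is then
$\dhat_s=\Ad(1\otimes\rho_s)$. It fixes $j_A(A)$ and sends $j_G(f)$ to
$j_G(s\cdot f)$, where $(s\cdot f)(t)=f(ts)$. The coaction is
\emph{normal} if $j_A$ is faithful. We write $j_A^G$ for $j_A$ when the
group needs to be shown.

If $N$ is a closed normal subgroup and $q_N\colon C^*(G)\to C^*(G/N)$ is
the quotient map, then $\delta|=(\iota\otimes q_N)\circ\delta$ is a
coaction of $G/N$. Regard $C_0(G/N)$ as a subalgebra of $C_b(G)$. The pair
$(j_A,j_G|)$ is covariant for $\delta|$, and we set
\[
\theta=j_A\times j_G|\colon A\times G/N\to M(B),\qquad
D=\im\theta=[j_G(C_0(G/N))j_A(A)].
\]

\subsection*{Hilbert modules}

Let $Y$ be a closed space of operators from one Hilbert space to another,
and suppose that $YY^*Y\subset Y$. Then $[YY^*]$ and $[Y^*Y]$ are
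$C^*$-algebras, and $Y$ is a $[YY^*]$ -- $[Y^*Y]$ imprimitivity bimodule.
The actions are given by composition, and the inner products are $xy^*$
and $x^*y$. All the axioms are immediate.

Let $\Delta$ be the modular function of $N$. We represent
$B\times_rN$ on $L^2(N,\cV)$ by means of the covariant pair
\[
(\tilde b\eta)(n)=\dhat_n(b)\eta(n),\qquad
(R_k\eta)(n)=\Delta(k)^{1/2}\eta(nk)
\qquad(b\in B,\ k\in N).
\]
The unitary $\eta\mapsto\Delta(\cdot)^{-1/2}\eta(\cdot^{-1})$ converts
this pair into the usual regular representation, so
\begin{equation}\label{reduced}
B\times_rN=[\wt B\,R(C^*(N))].
\end{equation}
The formula for $\tilde b$ also makes sense for $b\in M(B)$, and
$\wt{j_A(a)}=j_A(a)\otimes1$.

\section{Mansfield Imprimitivity}

Fix a coaction $(A,G,\delta)$ and a closed normal subgroup $N$. We first
determine when $D$ is a copy of $A\times G/N$. The answer is
\cite[Lemmas~3.1 and~3.2]{KQ}; it is needed only for
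Corollary~\ref{works} and the later sections.

\begin{lem}\label{faithful}
We always have $\ker j_A^{G/N}\subset\ker j_A^G$, with equality if and
only if $\theta$ is faithful. Equality holds if $\delta$ is normal or $N$
is amenable.
\end{lem}

\begin{proof}
The identity $j_A^G=\theta\circ j_A^{G/N}$ gives the inclusion, and gives
equality when $\theta$ is faithful.

For a covariant representation $(\sigma,\mu)$ of $\delta|$, consider the
representation
$\Ind\sigma=((\sigma\otimes\lambda)\circ\delta|)\times(1\otimes M)$ of
$A\times G/N$. It is the regular representation followed by
$\sigma\otimes\iota$, so its kernel depends only on $\ker\sigma$.
Conjugation by $(\mu\otimes\lambda)(w_{G/N})^*$ takes
$(\sigma\otimes\lambda)(\delta|(a))$ to $\sigma(a)\otimes1$, and takes
$1\otimes M_f$ to multiplication by $t\mapsto\mu(t\cdot f)$. It therefore
takes $\Ind\sigma(x)$ to multiplication by the continuous function
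$t\mapsto(\sigma\times\mu)(\widehat{\delta|}_t(x))$. Thus $\ker\Ind\sigma$
is the largest ideal in $\ker(\sigma\times\mu)$ invariant under the dual
action. As $\theta$ intertwines the dual actions, we get
$\ker\Ind j_A^G=\ker\theta$, and in the same way
$\ker\Ind j_A^{G/N}=0$. So $\ker j_A^G=\ker j_A^{G/N}$ forces
$\ker\theta=0$.

If $\delta$ is normal, both kernels are zero. If $N$ is amenable, then
$\lambda_{G/N}\circ q_N$ factors through $\lambda_G$, whence
$\ker j_A^G\subset\ker j_A^{G/N}$.
\end{proof}

The next lemma is the heart of the proof. It extends the second equality
in \eqref{crossed} from $C_0(G)$ to any space of operators on which $G$
acts continuously.

\begin{lem}\label{commute}
Suppose $\delta$ is nondegenerate. Let $U$ and $V$ be unitary
representations of $G$, and let $X$ be a closed space of operators from
$\cH_U$ to $\cH_V$ such that, for each $x\in X$, the map
$s\mapsto V_sxU_s^*$ is norm continuous with values in $X$. Then
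\[
[\pi_V(A)(1\otimes X)]=[(1\otimes X)\pi_U(A)].
\]
\end{lem}

\begin{proof}
We adjoin a third tensor factor $L^2(G)$, and use subscripts to indicate
the factors on which an operator acts. For a set $\cS$ of operators
between such triple tensor products, let $\Sl(\cS)$ be the closed span of
the slices $(\iota\otimes\iota\otimes\omega_{\xi,\eta})(S)$, where
$S\in\cS$, $\xi,\eta\in L^2(G)$ and
$\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$. It depends only on
$[\cS]$.

Let $W_U$ be the unitary on $L^2(G,\cH\otimes\cH_U)$ given by
multiplication by $t\mapsto1\otimes U_t$. It conjugates
$1\otimes1\otimes\lambda_s$ to $1\otimes U_s\otimes\lambda_s$, so the
coaction identity gives
$(\pi_U\otimes\lambda)(\delta(a))=W_U\,j_A(a)_{13}\,W_U^*$. The slices of
the left side are the operators $\pi_U(\delta_u(a))$ with $u\in A(G)$. By
nondegeneracy,
\begin{equation}\label{slice}
\pi_U(A)=\Sl\bigl(W_U\,j_A(A)_{13}\,W_U^*\bigr),
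\end{equation}
and likewise for $V$.

Let $\cE=[1\otimes x\otimes M_f:x\in X,\,f\in C_0(G)]$, which consists of
the operators of multiplication by functions in $C_0(G,X)$. The map
sending $F$ to $t\mapsto V_tF(t)U_t^*$ is a bijection of $C_0(G,X)$, so
$W_V\cE=\cE W_U$ and $W_V^*\cE=\cE W_U^*$. Since $C_0(G)$ acts
nondegenerately on $L^2(G)$, inserting a factor $M_f$ next to $\xi$ or
$\eta$ does not change a closed span of slices. Hence \eqref{slice} gives
\begin{align*}
[\pi_V(A)(1\otimes X)]
&=\Sl\bigl(W_V\,j_A(A)_{13}\,W_V^*\cE\bigr)
 =\Sl\bigl(W_V\,j_A(A)_{13}\,\cE\,W_U^*\bigr),\\
[(1\otimes X)\pi_U(A)]
&=\Sl\bigl(\cE W_U\,j_A(A)_{13}\,W_U^*\bigr)
 =\Sl\bigl(W_V\,\cE\,j_A(A)_{13}\,W_U^*\bigr).
\end{align*}
These agree, because by \eqref{crossed} both $[j_A(A)_{13}\,\cE]$ and
$[\cE\,j_A(A)_{13}]$ equal $[X_2B_{13}]$.
\end{proof}

We now describe the operators that make up the bimodule. Call $x\in M(B)$
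\emph{square-integrable} if
\[
(T_x\xi)(n)=\dhat_n(x)\xi
\]
defines a bounded operator $T_x\colon\cV\to L^2(N,\cV)$. Suppose $x$ and
$y$ are square-integrable, $b\in M(B)$, $k\in N$, and $d\in M(B)$ is fixed
by $\dhat|_N$. Directly from the definition,
\begin{gather}
T_{bx}=\tilde b\,T_x,\qquad
\Delta(k)^{1/2}T_{\dhat_k(x)}=R_kT_x,\qquad
T_{xd}=T_xd,\label{actions}\\
T_x^*T_y=\int_N\dhat_n(x^*y)\,dn\quad\text{(weak operator integral)}.
\label{right}
\end{gather}
For $\eta\in C_c(N,\cV)$ we have
$(T_xT_y^*\eta)(n)=\int_N\dhat_n(x)\dhat_m(y^*)\eta(m)\,dm$. If
$k\mapsto x\dhat_k(y^*)$ is norm continuous with compact support, the
substitution $m=nk$ therefore gives
\begin{equation}\label{left}
T_xT_y^*=\int_N\Delta(k)^{-1/2}\bigl(x\dhat_k(y^*)\bigr)^{\sim}R_k\,dk.
\end{equation}

Let $\varphi(f)(sN)=\int_Nf(sn)\,dn$, so that $\varphi$ maps $C_c(G)$ onto
$C_c(G/N)$. For $f\in C_c(G)$, the operator $t_f$ of the introduction
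satisfies $t_f^*t_g=M_{\varphi(\bar fg)}$, and in particular is bounded.
Thus $j_G(f)$ is square-integrable, with $T_{j_G(f)}=1\otimes t_f$. Put
\[
X=[t_f:f\in C_c(G)],\qquad \cT=1\otimes X.
\]
By \eqref{actions}, $\cT$ is stable under left multiplication by
$j_G(C_0(G))^\sim$ and right multiplication by $j_G(C_0(G/N))$.

\begin{lem}\label{scalar}
$[\cT^*\cT]=j_G(C_0(G/N))$ and
$[\cT\cT^*]=[j_G(C_0(G))^\sim R(C^*(N))]$.
\end{lem}

\begin{proof}
The first equality holds because $\varphi$ is onto and every element of
$C_c(G)$ has the form $\bar fg$. For the second, \eqref{left} shows that
$1\otimes t_ft_g^*$ is the integrated form of
$\Delta^{-1/2}F_{f,g}\in C_c(G\times N)$, where
$F_{f,g}(s,k)=f(s)\overline{g(sk)}$. The $F_{f,g}$ span a self-adjoint
algebra of functions which separates points and vanishes nowhere. By the
Stone--Weierstrass theorem it contains uniform approximations to any
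$F\in C_c(G\times N)$. Multiplying these by one $F_{f,g}$ equal to $1$ on
$\supp F$ confines their supports to a fixed compact set, and then the
integrated forms converge in norm.
\end{proof}

Finally we recall Mansfield's module, as set out in \cite[Section~3]{KQ}.
The space $\cD$ is the union of the subspaces
\[
\cD_{u,E}=[j_A(\delta_u(a))j_G(f):a\in A,\ f\in C_c(G),\ \supp f\subset E]
\]
of $B$, where $u\in A(G)\cap C_c(G)$ and $E\subset G$ is compact. (The
union is directed, since $\delta_v\delta_u=\delta_u$ when $v=1$ on
$\supp u$.) A dense subalgebra of $D$ acts on the right by multiplication.
The left action is the integrated form of multiplication and
$k\cdot x=\Delta(k)^{1/2}\dhat_k(x)$. The inner products are
\[
\langle x,y\rangle_D=\int_N\dhat_n(x^*y)\,dn,\qquad
{}_{B\times_rN}\langle x,y\rangle(k)=\Delta(k)^{-1/2}x\dhat_k(y^*),
\]
and $Y^G_{G/N}$ is the completion of $\cD$ in the norm
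$\|\langle x,x\rangle_D\|^{1/2}$. We use nothing about $\cD$ except these
formulas. That they are meaningful, and extend to the completion, is part
of what we prove.

\begin{thm}[{\cite[Theorem~3.3]{KQ}}]\label{main}
Let $(A,G,\delta)$ be a nondegenerate coaction and $N$ a closed normal
subgroup of $G$. Then $Y=[\cT j_A(A)]$ is an $A\times G\times_rN$ --
$\im(j_A\times j_G|)$ imprimitivity bimodule, and $x\mapsto T_x$ extends
to an isomorphism of $Y^G_{G/N}$ onto $Y$ preserving both actions and both
inner products.
\end{thm}

\begin{proof}
We have $(\lambda_s\otimes1)t_f\lambda_s^*=t_{f(s^{-1}\cdot)}$. This is
norm continuous in $s$, because $\|t_g\|\le\|g\|_\infty\|t_h\|$ whenever
$h=1$ on $\supp g$. So Lemma~\ref{commute} applies with $U=\lambda$ and
$V=\lambda\otimes1$, and yields
\[
Y=[\cT j_A(A)]=[\wt{j_A(A)}\,\cT].
\]
Together with Lemma~\ref{scalar} and \eqref{reduced}, this gives
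\begin{align*}
[Y^*Y]&=[\cT^*\,\wt{j_A(A)}\,\cT]=[\cT^*\cT j_A(A)]=D,\\
[YY^*]&=[\cT j_A(A)\cT^*]=[\wt{j_A(A)}\,\cT\cT^*]=B\times_rN,\\
YD&\subset[\wt{j_A(A)}\,\cT\,j_G(C_0(G/N))\,j_A(A)]
 \subset[\wt{j_A(A)}\,\cT j_A(A)]=Y.
\end{align*}
Hence $Y$ is a $B\times_rN$ -- $D$ imprimitivity bimodule.

Now let $x\in\cD_{u,E}$, and choose $h\in C_c(G)$ equal to $1$ on $E$.
Then $x=xj_G(h)$, so $x$ is square-integrable and
\[
T_x=\tilde x\,(1\otimes t_h)\in[\wt B\,\cT]\subset Y.
\]
The range of $T$ on $\cD$ contains all the operators
$j_A(\delta_u(a))^\sim(1\otimes t_f)$. Their span is dense in $Y$, since
$\delta$ is nondegenerate and $A(G)\cap C_c(G)$ is dense in $A(G)$. For
$x,y\in\cD$, a common choice of $h$ gives
$x\dhat_k(y^*)=x\,j_G(h\,(k\cdot\bar h))\,\dhat_k(y^*)$, which is a norm
continuous function of $k$ with compact support. So \eqref{right} and
\eqref{left} both apply, and they say that $T$ carries Mansfield's inner
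products to those of $Y$. By \eqref{actions} it does the same for the
actions. (This includes the integrated left action, because $T$ is norm
continuous on $\{z\in B:z=zj_G(h)\}$ for each $h\in C_c(G)$.) In
particular $T$ is isometric for the norm defining $Y^G_{G/N}$, and the
theorem follows.
\end{proof}

With Lemma~\ref{faithful} we obtain \cite[Corollary~3.4]{KQ}.

\begin{cor}\label{works}
If $\delta$ is nondegenerate and $j_A\times j_G|$ is faithful, then
$Y^G_{G/N}$ is an $A\times G\times_rN$ -- $A\times G/N$ imprimitivity
bimodule. The second hypothesis holds whenever $\delta$ is normal or $N$
is amenable.\qed
\end{cor}

In the terminology of \cite{KQ}, the hypotheses of this corollary say that
\emph{Mansfield imprimitivity works} for $N$ and $\delta$.

\begin{rem}
Normality of $N$ played no part in the proof of Theorem~\ref{main}. For
any closed subgroup the same lines show that $[j_G(C_0(G/N))j_A(A)]$ is a
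$C^*$-algebra, and that $\cD$ completes to an imprimitivity bimodule
between $B\times_rN$ and this algebra. This is the equivalence of
\cite{HR}.
\end{rem}

\section{Imprimitivity for Twisted Coactions}

Let $K$ be a closed normal subgroup of $G$, and put $Q=G/K$. A
\emph{twist} for $\delta$ over $Q$ is a nondegenerate homomorphism
$\tau\colon C_0(Q)\to M(A)$ such that $\delta\circ\tau=\tau\otimes1$ and
\[
(\iota\otimes q_K)(\delta(a))=\Ad(\tau\otimes\iota)(w_Q)(a\otimes1)
\qquad(a\in A).
\]
A covariant pair $(\sigma,\mu)$ \emph{preserves the twist} if
$\sigma\circ\tau=\mu|$. The common kernel of the corresponding
representations of $B$ is an ideal $I_\tau$, invariant under $\dhat|_K$,
and $A\times_{G/K}G=B/I_\tau$. Let $q\colon B\to B/I_\tau$ be the quotient
map. If $N\subset K$ is closed and normal in $G$, then $\tau$ is also a
twist for the coaction $\delta|$ of $G/N$. This gives an ideal $I_\tau^N$
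of $A\times G/N$ with quotient $A\times_{G/K}G/N$.

The following lemma is \cite[Theorem~4.3]{KQ}. The central copy of
$C_0(Q)$ in its proof comes from the description of $B$ as an induced
algebra due to Quigg and Raeburn \cite{QR}; we construct it directly.

\begin{lem}\label{kernel}
The map $\theta$ is faithful if and only if
$\ker(q\circ\theta)=I_\tau^N$.
\end{lem}

\begin{proof}
Since $\delta\circ\tau=\tau\otimes1$, covariance shows that
$j_A(\tau(f))\otimes1$ commutes with $(j_G\otimes\iota)(w_G)$. Slicing, we
see that $j_A\circ\tau$ commutes with $j_G$. So $j_A\circ\tau$ and $j_G|$
combine to a nondegenerate homomorphism of $C_0(Q\times Q)$ into $M(B)$.
Let $\zeta(f)$ be the image of the function $(x,y)\mapsto f(x^{-1}y)$, for
$f\in C_0(Q)$. Then $\zeta$ is a nondegenerate homomorphism commuting with
$j_G$, and
\[
\dhat_s(\zeta(f))=\zeta(sK\cdot f),\qquad
(\zeta\otimes\iota)(w_Q)=v_1^*v_2,
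\]
where $v_1=(j_A\circ\tau\otimes\iota)(w_Q)$ and
$v_2=(j_G|\otimes\iota)(w_Q)$. Both $\Ad v_1$ and $\Ad v_2$ send
$j_A(a)\otimes1$ to $(j_A\otimes q_K)(\delta(a))$. Hence $\zeta$ also
commutes with $j_A$, and so is central.

A representation of $B$ preserves the twist exactly when it identifies
$v_1$ with $v_2$, that is, when it sends each $\zeta(f)$ to $f(e)1$.
Therefore
\begin{equation}\label{ideal}
I_\tau=[\zeta(f)b-f(e)b:f\in C_0(Q),\ b\in B].
\end{equation}
An irreducible representation of $B$ sends $\zeta(f)$ to $f(sK)1$ for some
$s\in G$, and then it factors through $q\circ\dhat_s$. Thus
\begin{equation}\label{norm}
\|m\|=\sup_{s\in G}\|q(\dhat_s(m))\|\qquad(m\in M(B)).
\end{equation}
All this applies to $A\times G/N$ as well, and $\theta$ matches the two
maps $\zeta$. In particular $I_\tau^N\subset\ker(q\circ\theta)$. If
equality holds, then $\ker\theta$ is an invariant ideal inside $I_\tau^N$,
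and it is zero by \eqref{norm} for $A\times G/N$.

Conversely, suppose $\theta$ is faithful, identify $A\times G/N$ with $D$,
and let $d\in D$ satisfy $q(d)=0$. The function
$s\mapsto\|q(\dhat_s(d))\|$ is continuous and vanishes at $e$. It is
constant on cosets of $K$, since $I_\tau$ is $K$-invariant. Given
$\varepsilon>0$, choose $f\in C_c(Q)$ with $0\le f\le1$ and $f(e)=1$,
supported where this function is less than $\varepsilon$. By \eqref{norm},
\[
\|\zeta(f)d\|=\sup_{s\in G}f(sK)\,\|q(\dhat_s(d))\|\le\varepsilon,
\]
while $d-\zeta(f)d\in I_\tau^N$ by \eqref{ideal} for $A\times G/N$. Hence
$d\in I_\tau^N$.
\end{proof}

\begin{thm}[{\cite[Theorem~4.4]{KQ}}]\label{twisted}
Let $(A,G,\delta)$ be a nondegenerate coaction with a twist $\tau$ over
$G/K$, and let $N\subset K$ be a closed normal subgroup of $G$ for which
$j_A\times j_G|$ is faithful. Then
$Y^G_{G/N}/(Y^G_{G/N}\cdot I_\tau^N)$ is an $A\times_{G/K}G\times_rN$ --
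$A\times_{G/K}G/N$ imprimitivity bimodule.
\end{thm}

\begin{proof}
Let $\cK$ be the compact operators on $L^2(N)\oplus\mathbb C$. The
operator $1\otimes t_f$ is the image under $j_G\otimes\iota$ of the
bounded continuous function $s\mapsto f(s\,\cdot)\in L^2(N)\subset\cK$,
and $\tilde b$ comes from the element $n\mapsto\dhat_n(b)$ of $C_b(N,B)$.
So $Y$, $B\times_rN$ and $D$ all lie in $M(B\otimes\cK)$, and we may apply
$q\otimes\iota$ to them. The image of $Y$ is an imprimitivity bimodule
between the images of the two algebras. Since $q\otimes\iota$ sends
$\tilde b$ to $\wt{q(b)}$ and $R_k$ to $R_k$, the image of $B\times_rN$ is
$(B/I_\tau)\times_rN$. By Lemma~\ref{kernel}, the image of $D$ is
$D/I_\tau^N$. Finally, $y\in Y$ is sent to zero exactly when
$y^*y\in I_\tau^N$, that is, when $y\in Y\cdot I_\tau^N$.
\end{proof}

\section{Subgroups, Morita Equivalence, Inflation, Stabilization}

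By Lemma~\ref{faithful}, faithfulness of $\theta$ is the condition
\begin{equation}\label{condition}
\ker(\iota\otimes\lambda_G)\circ\delta
=\ker(\iota\otimes(\lambda_{G/N}\circ q_N))\circ\delta .
\end{equation}
In this form its permanence properties \cite[Theorems~5.2--5.5]{KQ} are
quickly checked. We treat only \eqref{condition}. The behavior of
nondegeneracy under the same constructions is a separate matter, for which
we refer to \cite{KQ}.

\begin{prop}
Let $N\subset K$ be closed normal subgroups of $G$.
\begin{enumerate}
\item If \eqref{condition} holds for $K$ and $\delta$, it holds for $N$
and $\delta$.
\item If two coactions of $G$ are Morita equivalent, \eqref{condition}
holds for $N$ and one of them if and only if it holds for $N$ and the
other.
\item Let $\epsilon$ be a coaction of $K$, and let
$(\iota\otimes i_K)\circ\epsilon$ be its inflation, where
$i_K\colon C^*(K)\to M(C^*(G))$ is the canonical map. Then
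\eqref{condition} holds for $N$ and $\epsilon$ if and only if it holds for
$N$ and the inflation.
\item If $\delta$ is twisted over $G/K$, then \eqref{condition} holds for
$N$ and the stabilized coaction of $K$ on $A\times_{G/K}G\times_rK$, that
is, the normalization of the double dual coaction.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Two applications of Lemma~\ref{faithful} give
$\ker j_A^{G/K}\subset\ker j_A^{G/N}\subset\ker j_A^G$.

(2) The linking algebra $L$ of the equivalence carries a coaction which
restricts to the given ones on the two diagonal corners
\cite[Appendix]{ER}. The two sides of \eqref{condition} for $L$ are ideals
which meet each corner in the corresponding ideals for that corner. Two
ideals of $L$ coincide if and only if they have the same intersection with
a full corner.

(3) The restriction of a regular representation to a closed subgroup is
weakly equivalent to the regular representation of that subgroup. Applied
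to $K\subset G$ and to $K/N\subset G/N$, this shows that inflation changes
neither side of \eqref{condition}.

(4) A normalization is normal, so Lemma~\ref{faithful} applies.
\end{proof}

\end{document}
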